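\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{defs}{Definition}[section]

\theoremstyle{plain}
\newtheorem{prop}[defs]{Proposition}
\newtheorem{lem}[defs]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{CorB}{Corollary B}

\theoremstyle{remark}
\newtheorem{remark}[defs]{Remark}
\newtheorem{example}[defs]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HCC}{\widehat{\mathcal{C}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Rauzy classes]{A short proof of the classification of Rauzy classes for Abelian and quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37E05. Secondary: 37D40, 32G15}
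\keywords{Rauzy classes, Generalized permutations, Quadratic differentials, Cylinder diagrams}

\begin{document}

\begin{abstract}
By a theorem of Boissy, a Rauzy class of permutations or of generalized permutations is determined by a connected component of a stratum together with the order of one singularity. We give an elementary proof of this theorem. It treats Abelian and quadratic differentials together, and it does not use the classification of the connected components of the strata.
\end{abstract}

\maketitle

\section*{Introduction}

Rauzy induction \cite{Rauzy} renormalizes an interval exchange map by shortening its interval, and it divides the irreducible permutations into Rauzy classes. The zippered rectangles of Veech \cite{Veech82} turn such a permutation $\pi$ into a connected family of translation surfaces. Boissy and Lanneau \cite{BL} developed the same theory for generalized permutations and quadratic differentials. In both settings one obtains two invariants of the Rauzy class of $\pi$: the connected component $\CC(\pi)$ of the stratum that contains these surfaces, and the order $\alpha(\pi)$ of the singularity at the left end of the interval. The purpose of this paper is to give a simple proof of the following result of Boissy \cite{Boissy12}.

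\begin{ThmA}
Let $\CC$ be a connected component of a stratum of Abelian differentials, or of quadratic differentials with at most simple poles, marked points being allowed. If the orders of the singularities take exactly $r$ different values, then exactly $r$ Rauzy classes are associated with $\CC$.
\end{ThmA}

Theorem~A follows from Propositions~\ref{prop:bijection} and~\ref{prop:exchange}. These also show that the two invariants above are complete.

\begin{CorB}
Two irreducible permutations or generalized permutations $\pi_1,\pi_2$ have the same Rauzy class exactly when $\CC(\pi_1)=\CC(\pi_2)$ and $\alpha(\pi_1)=\alpha(\pi_2)$.
\end{CorB}

The main difficulty is to show that a singularity can be carried to any other singularity of the same order by a loop in $\CC$. In \cite{Boissy12} this is checked along the lists of connected components of Kontsevich--Zorich \cite{KZ} and Lanneau \cite{Lanneau}. The verification also needs the list of empty strata \cite{MS}, the theory of \^homologous saddle connections \cite{MZ}, and local and nonlocal surgeries that split a zero. Chen and M\"oller \cite{CM} have added further components to Lanneau's list, notably in $\QQ(6,6)$, $\QQ(6,3,3)$ and $\QQ(3,3,3,3)$, and a proof along these lines has to examine them too.

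For true permutations, there are long combinatorial proofs by Fickenscher \cite{Fick}, De~Mourgues--Sportiello \cite{DS} and De~Mourgues \cite{DM}, which recover the Kontsevich--Zorich classification as well. Apisa and Aygun \cite{AA} recently reproved the classification of components using the multiscale compactification. One of their steps is a theorem on merging two zeros, which is close in spirit to our Section~\ref{sec:marked}.

We use none of these results, and we never collapse or split a singularity. We present the surface as one cylinder glued to itself along a graph, and we apply a single cut-and-paste move, which turns an edge of the graph. If two zeros are joined by a suitable walk in the graph, then turning edges brings them next to each other and exchanges them. If no sequence of turns produces such a walk, then the same move forces the graph to have a symmetry that takes one zero to the other.

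The move is not new. Up to inversion it is the one defined by Boissy in \cite{Boissy14}, where its orbits are studied by computer. From \cite{Boissy12} we keep the reduction to surfaces with a marked singularity and the treatment of poles. Lemmas~\ref{lem:zip} and~\ref{lem:nested} are versions of statements found there, which go back to Veech for translation surfaces. All of this is proved again below. The new ingredients are the argument for zeros in Section~\ref{sec:zeros} and the shear in Proposition~\ref{prop:bijection}. The shear replaces both a codimension two argument and the study of Rauzy induction on surfaces with vertical saddle connections.

\subsubsection*{Reader's guide}
Section~1 introduces flat surfaces, cylinder diagrams and the move. Section~2 reviews Rauzy induction and suspensions. The only results that we quote without proof are the standard facts (F1), (F2), (R1) and (R2) stated in these two sections. Section~3 identifies Rauzy classes with components of the space of surfaces with a marked singularity. Section~4, which depends only on Section~1, finds these components.

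\section{Flat surfaces}

\subsection{Definitions and moduli spaces}
A \emph{flat surface} is a closed connected oriented surface $S$ with a finite nonempty set of \emph{singularities}, and an atlas on their complement whose transition maps have the form $z\mapsto\pm z+c$. Each singularity is a cone point of angle $v\pi$, and we call the integer $v\geq1$ its \emph{valence}. An Abelian differential is given by an atlas with only $+$ signs. Strata of quadratic differentials consist of surfaces that admit no such atlas. A singularity of order $k$ has valence $2k+2$ in the Abelian case and $k+2$ in the quadratic case. Thus poles have valence $1$, regular marked points have valence $2$, and zeros have valence at least $3$.

A \emph{separatrix} is a geodesic ray issued from a singularity. It is stopped if it reaches a singularity, and is then a \emph{saddle connection}. A surface has countably many saddle connections. We use two classical facts, for which see \cite{Veech90} and \cite{MT}.

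\begin{itemize}
\item[(F1)] A stratum of genus $g$ with $n$ singularities is a complex orbifold of dimension $2g+n-1$ in the Abelian case and $2g+n-2$ in the quadratic case. Local coordinates are given by periods of arcs between singularities.
\item[(F2)] In a direction without saddle connections, every separatrix is dense.
\end{itemize}

A \emph{deformation} is a continuous one-parameter family of surfaces in a stratum, along which we follow the singularities by continuity. For example, the linear action of a matrix in the connected group $\mathrm{GL}_2^+(\R)$ is achieved by a deformation. Surfaces with periods in $\mathbb{Q}+i\mathbb{Q}$ are tiled by squares. Hence, by (F1), any surface can be deformed so as to contain a closed geodesic. Closed geodesics are always understood to avoid the singularities.

For a connected component $\CC$ of a stratum, $\CC_m$ denotes the space of pairs $(S,P)$, where $S\in\CC$ and $P$ is a singularity of $S$.

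\subsection{Cylinder diagrams}
Consider a finite set of symbols with a fixed point free involution $h\mapsto\bar h$. A \emph{diagram} is a pair $(T,B)$ of nonempty cyclic words which together contain each symbol exactly once. Write $T$ and $B$ along the two boundary circles of an oriented annulus, following the boundary orientation, and glue each side $h$ to the side $\bar h$ with the direction reversed. The boundary becomes a graph $\Gamma$ in a closed oriented surface. The symbols are the oriented edges of $\Gamma$, and $T$ and $B$ are two closed walks that together cover $\Gamma$. Put
\[
\sigma(h)=\text{the symbol that follows }\bar h .
\]
The cycles of the permutation $\sigma$ list the oriented edges that leave each vertex, in their cyclic order. Note that $\sigma$ determines the diagram up to exchanging $T$ and $B$. An edge is called \emph{top} if both its symbols are in $T$, \emph{bottom} if both are in $B$, and \emph{mixed} otherwise.

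Choose complex numbers $z_h=z_{\bar h}$ with positive real parts such that
\begin{equation}\label{eq:balance}
\sum_{e\text{ top}}z_e=\sum_{e\text{ bottom}}z_e .
\end{equation}
Then $\sum_{h\in T}z_h$ and $\sum_{h\in B}z_h$ have the same value $w$. Draw two $w$-periodic broken lines in the plane: a lower one with successive sides $z_h$, $h\in B$, and strictly above it an upper one with successive sides $-z_h$, $h\in T$. The strip between them, taken modulo $w$, is a flat annulus. Gluing its sides gives a flat surface, which we call a \emph{realization} of the diagram. Its singularities are the vertices of $\Gamma$. Each corner of the annulus contains one vertical separatrix, so the two meanings of ``valence'' agree.

Realizations exist in exactly two cases, and we only consider these. Either all edges are mixed, and then all gluings are translations and we call the diagram \emph{Abelian}. Or there is at least one top edge and at least one bottom edge. In both cases the $z_h$ can be chosen real.

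The parameters $z$ form a convex set, and the upper line can be raised at will. So any two realizations of a diagram are joined by a deformation, and \emph{a diagram with a chosen vertex determines a connected component of some $\CC_m$}. This component does not change if we rename the symbols. Nor does it change if we exchange $T$ and $B$, which rotates the picture by $\pi$. We call a combination of these two operations an \emph{isomorphism}.

\begin{lem}\label{lem:diagram}
Let $\beta$ be a closed geodesic of $S$. Then $S$ can be deformed into a realization of a diagram whose annulus has core $\beta$. Two singularities lie in the same component of $\Gamma$ if and only if $\beta$ does not separate them.
\end{lem}

\begin{proof}
Apply a matrix so that $\beta$ is horizontal and no saddle connection is vertical. By (F2), we can draw each vertical separatrix up to its first point on $\beta$. Cut $S$ along $\beta$ and along these segments. Every piece is flat with piecewise geodesic boundary, has at least one corner, and has only right angles as corners. By the Gauss--Bonnet formula it is a rectangle.

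Each vertical side of a rectangle contains exactly one singularity. Join the two singularities of each rectangle by a segment, and let $\Gamma$ be the union of these segments. The resulting trapezoids fit together along $\beta$ into the required annulus. Finally, $S\setminus\beta$ deformation retracts onto $\Gamma$.
\end{proof}

\subsection{Turning an edge}
We now describe the move of \cite{Boissy14}.

\begin{defs}
An edge $e$ is \emph{free} if its ends have valence at least $3$ and, unless the diagram is Abelian, there are a top edge and a bottom edge different from $e$. Let $h$ be the symbol that follows $e$, and $k$ the symbol that follows $\bar e$. To \emph{turn} the free edge $e$ is to erase $e$ and $\bar e$, and then to insert $e$ just after $\bar h$ and $\bar e$ just after $\bar k$.
\end{defs}

Here $h,k\notin\{e,\bar e\}$. Indeed, $e$ and $\bar e$ are adjacent only if $e$ has an end of valence $1$, and a word of length one occurs only in the diagram $(e,\bar e)$, whose vertex has valence $2$. A turn preserves the type (top, bottom or mixed) of every other edge, and it takes Abelian diagrams to Abelian diagrams. The type of $e$ itself may change.

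\begin{example}
In the following diagram of $\QQ(6,2)$, turning the mixed edge $x_3$ makes it a top edge:
\[
\begin{array}{l}T=a\,x_1x_2x_3\,\bar a\,y\\ B=b\,\bar x_2\bar x_3\bar x_1\,\bar b\,\bar y\end{array}
\quad\longmapsto\quad
\begin{array}{l}T=a\,x_3x_1\bar x_3x_2\,\bar a\,y\\ B=b\,\bar x_2\bar x_1\,\bar b\,\bar y .\end{array}
\]
\end{example}

\begin{lem}\label{lem:turn}
Let $D'$ be obtained from a diagram $D$ by turning a free edge $e$. Then a realization of $D$ can be deformed into a realization of $D'$. In this deformation the origins of $h$ and $k$ slide along $e$ to its opposite end, and every other oriented edge keeps its origin.
\end{lem}

\begin{proof}
Since $e$ is free, equation \eqref{eq:balance} has a solution with $z_e=-i$ and with all other real parts positive. The construction above, with the two lines far apart, still gives a flat surface $S_0$, in which the sides $e$ and $\bar e$ are vertical. A straight segment in the space of parameters deforms $S_0$ into a realization of $D$.

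The corner of the annulus between $e$ and $h$ is convex. Cut off the triangle spanned by these two sides, and glue it along $h$ to the side $\bar h$. Give the name $h$ to the new side created by the cut. In the words, $e\,h$ has become $h$, and $\bar h$ has become $\bar h\,e$. The parameter of $h$ and $\bar h$ is now $z_h-i$, and that of the side $e$ is $+i$. The origin of $h$ has moved to the origin of $e$. The two vertical sides are still not adjacent: otherwise $\bar h$ would have been followed by $\bar e$, and $(\bar e,h)$ would have been a cycle of $\sigma$ of length $2$.

Now do the same with $\bar e$ and $k$. This presents $S_0$ by the diagram $D'$, with $z_e=+i$ and all other real parts positive. A second segment of parameters deforms it into a realization of $D'$.
\end{proof}

In particular, $e$ is still free after the turn, and two singularities in the same component of $\Gamma$ remain in the same component.

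\section{Rauzy classes}

\subsection{Rauzy induction}
A \emph{generalized permutation} $\pi$ is a table of two rows, of lengths $l$ and $m$, in which each of $d\geq2$ letters occurs twice. Tables that differ by a renaming of the letters are identified. It is a true permutation if each letter occurs in both rows.

Give the letters positive lengths $\lambda$ such that both rows have the same total length $L$. The first row divides the upper side of $X=(0,L)$ into intervals, and the second row divides its lower side. Matching the intervals that carry the same letter defines the \emph{linear involution} $(\pi,\lambda)$, which is an interval exchange map if $\pi$ is a true permutation (see \cite{BL}).

Let $L'<L$ be the rightmost division point. If it is a division point on one side only, then \emph{Rauzy induction} is defined, and replaces $(\pi,\lambda)$ by its first return map $(\pi',\lambda')$ on $(0,L')$. We write $\pi\to\pi'$ if this happens for some $\lambda$.

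\subsection{Suspensions}
Assign to each letter a complex number with positive real part. Let $0=p_0,p_1,\dots,p_l$ and $0=q_0,q_1,\dots,q_m$ be the partial sums along the two rows. This assignment $\zeta$ is a \emph{suspension datum} if
\[
\Im p_j>0\quad(0<j<l),\qquad \Im q_j<0\quad(0<j<m),\qquad p_l=q_m .
\]
One calls $\pi$ \emph{irreducible} if it has a suspension datum. The suspension data then form a convex set, and $\Re\zeta$ can be any length vector for $\pi$.

The \emph{zippered rectangles construction} attaches to $X$ one rectangle for each letter, along the two intervals that carry this letter. Neighbouring rectangles are sewn along the vertical segments that join $X$ to the points $p_j$ and $q_j$, and these points become the singularities. We write $(S,X)=Z(\pi,\zeta)$ for the result. The following facts are due to Rauzy and Veech \cite{Rauzy,Veech82} for permutations, and are in \cite{BL} in general.

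\begin{itemize}
\item[(R1)] The flat surface $S$ depends continuously on $\zeta$, and is Abelian exactly when $\pi$ is a true permutation. The first return map of its vertical foliation on $X$ is $(\pi,\Re\zeta)$. If Rauzy induction takes this map to $(\pi',\lambda')$, then $(S,(0,L'))=Z(\pi',\zeta')$ for some suspension datum $\zeta'$.
\item[(R2)] If $\pi$ is irreducible and $\pi\to\pi'$, then a sequence of arrows leads from $\pi'$ back to $\pi$.
\end{itemize}

The \emph{Rauzy classes} are the minimal nonempty sets of irreducible generalized permutations that are closed under arrows. By (R2) they are the connected components of the graph of arrows. By (R1), all suspensions over a Rauzy class lie in one component $\CC$ of a stratum, and we say that the class is \emph{associated} with $\CC$.

We need to recognize suspensions. Let $X=(0,L)$ be an open initial segment of a horizontal separatrix of a flat surface. In the Abelian case, we only use horizontal separatrices that point to the right. The part of a vertical separatrix up to its first point in $X$ is called a \emph{zip}, and this point is its \emph{foot}. We say that $X$ is \emph{admissible} if every vertical separatrix meets $X$, and if the right end of $X$ is a singularity or lies on a zip. The segment of a suspension is admissible by construction. The converse is also true (compare \cite[Section~2.3]{Boissy12}).

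\begin{lem}\label{lem:zip}
If $X\subset S$ is admissible, then $(S,X)=Z(\pi,\zeta)$ for some $\pi$ and $\zeta$.
\end{lem}

\begin{proof}
As in Lemma~\ref{lem:diagram}, the segment $X$ and the zips cut $S$ into rectangles. Their horizontal sides divide the two sides of $X$ into matched intervals, and this defines $\pi$.

Develop $X$ onto the real axis. Let $p_1,\dots,p_{l-1}$ be the positions of the origins of the zips that arrive from above, and $q_1,\dots,q_{m-1}$ those of the zips that arrive from below. Put $p_0=q_0=0$. Let $p_l=q_m\in L+i\R$ be the position of the origin of the zip through the right end of $X$, or $L$ itself if this end is singular. These points satisfy the required inequalities.

Every vertical saddle connection meets $X$. Hence a vertical side of a rectangle lies either on one zip, or on two zips joined at their origin. In both cases, the points that we have attached to the two ends of this side represent the same origin. So the two horizontal sides of a rectangle yield the same increment $p_j-p_{j-1}$ or $q_j-q_{j-1}$: it is the vector with positive real part between the origins attached to the two vertical sides. These increments form a suspension datum $\zeta$, whose rectangles and zips are those of $(S,X)$.
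\end{proof}

\section{Rauzy classes and marked separatrices}

Let $\HCC$ be the space of pairs $(S,\ell)$, where $S\in\CC$ and $\ell$ is a horizontal separatrix. For $\pi$ in a class associated with $\CC$, let $U_\pi\subset\HCC$ be the set of its suspensions, each marked by the separatrix that extends $X$.

The set $U_\pi$ is connected, and it is also open. Indeed, the complement of the singularities in a suspension has the homotopy type of a wedge of $d$ circles, so $d=2g+n-1$. By (F1), the space of suspension data, which has dimension $d$ in the Abelian case and $d-1$ otherwise, has the same dimension as $\CC$. The entries of $\zeta$ are periods of arcs, so $Z(\pi,\cdot)$ is locally injective in period coordinates, and hence open.

Let $G\subset\HCC$ be the set of pairs with no vertical saddle connection. It is dense, as one sees by rotating a surface.

\begin{lem}\label{lem:nested}
Let $(S,\ell)\in\HCC$.
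\begin{enumerate}
\item If $S$ has no vertical saddle connection, or no horizontal saddle connection, then $(S,\ell)$ belongs to some $U_\pi$.
\item If $(S,\ell)\in G\cap U_\pi\cap U_{\pi'}$, then $\pi$ and $\pi'$ have the same Rauzy class.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In both cases, (F2) gives an initial segment $X_0$ of $\ell$ that meets all the vertical separatrices. In the first case every initial segment does so, and we shorten $X_0$ to the foot of one of its zips. In the second case, choose an initial arc $J$ of a vertical separatrix, so short that it has no regular point in the closure of $X_0$. Since $\ell$ is dense, we can extend $X_0$ until it first reaches $J$. Either way we get an admissible segment, and Lemma~\ref{lem:zip} applies.

(2) Let $X=(0,L)$ and $X'=(0,L^*)$ be the two segments of $\ell$. If they are equal then $\pi=\pi'$, so assume that $L^*<L$. Some vertical separatrix reaches the point $L^*$ without meeting $X'$, and its first point in $X$ lies in $[L^*,L)$. Hence the rightmost foot $L_1$ in $X$ satisfies $L_1\geq L^*$. It is a foot on one side only, because there is no vertical saddle connection. So Rauzy induction is defined, and it replaces $X$ by $(0,L_1)$.

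Repeating this gives $L>L_1>L_2>\dots\geq L^*$, and we can continue until $L^*$ is reached. All the points $L_j$ lie on the zips of $X'$, which meet $X$ in a finite set. Therefore $L^*$ is reached, and a sequence of arrows leads from $\pi$ to $\pi'$.
\end{proof}

\begin{prop}\label{prop:bijection}
Marking each suspension at the left end of its segment defines a bijection from the Rauzy classes associated with $\CC$ to the connected components of $\CC_m$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:nested}, each point of $G$ has a well-defined Rauzy class. This class is locally constant on $G$, because the sets $U_\pi$ are open.

Consider the shears $u_t(x,y)=(x,y+tx)$. They preserve the vertical direction, and $\ell$ is determined by the sector between vertical separatrices that contains it. So they define a continuous flow on $\HCC$, which preserves $G$. The Rauzy class is therefore constant along each orbit in $G$. For a Rauzy class $c$ associated with $\CC$, put
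\[
W_c=\bigcup_{\pi\in c}\ \bigcup_{t\in\R}u_t(U_\pi).
\]
This set is open. It is connected, since $U_\pi$ meets $U_{\pi'}$ whenever $\pi\to\pi'$, by (R1). Every point of $W_c\cap G$ has class $c$, and $G$ is dense, so the sets $W_c$ are pairwise disjoint. They cover $\HCC$ by Lemma~\ref{lem:nested}(1), because $u_tS$ has no horizontal saddle connection for all but countably many $t$. Hence they are the connected components of $\HCC$.

Finally, the map $\HCC\to\CC_m$ is onto, and deformations lift to $\HCC$. Rotating a surface carries $\ell$ to each of the other choices of separatrix with the same origin. So this map induces a bijection on connected components.
\end{proof}

\section{Surfaces with a marked singularity}\label{sec:marked}

For two singularities $P,Q$ of a surface $S\in\CC$, we write $P\sim Q$ if $(S,P)$ and $(S,Q)$ lie in the same connected component of $\CC_m$. This property is unchanged when $S$ is deformed. Our aim is the following statement.

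\begin{prop}\label{prop:exchange}
If $P$ and $Q$ have the same valence, then $P\sim Q$.
\end{prop}

Throughout this section, $P$ and $Q$ are distinct and have the same valence.

\subsection{Regular points and poles}
Points of valence $2$ can be moved freely on a fixed surface, and the configuration spaces of a connected surface are connected. This proves the proposition for valence $2$. For other valences we may forget all points of valence $2$, since they can be carried along any deformation and put back in place at the end. \emph{From now on, no singularity has valence $2$.}

The argument for poles is the one of \cite{Boissy12}.

\begin{lem}\label{lem:poles}
If $P$ and $Q$ are poles, then $P\sim Q$.
\end{lem}

\begin{proof}
We first deform $S$ so that a saddle connection $\gamma$ joins $P$ to $Q$. By Lemma~\ref{lem:diagram}, we may assume that $S$ realizes a diagram with real parameters. Then $P$ is the corner in a subword $e\bar e$, and $Q$ is the corner in a subword $f\bar f$. If these lie in different words, take for $\gamma$ a segment across the annulus. If $e$ and $f$ are the same edge, take this edge. Otherwise we may assume that they are two bottom edges. Replace $z_e$ by $z_e-i$ and $z_f$ by $z_f+i$, keeping the upper line high. From $P$, the lower line now descends by $1$, stays level, and climbs by $1$ to $Q$. Take the horizontal segment from $P$ to $Q$.

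A small neighbourhood of $\gamma$ is a cylinder $(\R/2|\gamma|\Z)\times[0,\delta]$, with $(x,0)$ glued to $(-x,0)$. The translation $x\mapsto x+|\gamma|$ is an isometry of this neighbourhood that exchanges $P$ and $Q$. Cut the neighbourhood out, and glue it back with a twist that grows from $0$ to $|\gamma|$. This is a path from $(S,P)$ to $(S,Q)$.
\end{proof}

\subsection{Zeros}\label{sec:zeros}
We now assume that $P$ and $Q$ have valence at least $3$. The first step is to connect them in $\Gamma$. A related statement appears in \cite{Boissy14}, with an argument that collapses singularities.

\begin{lem}\label{lem:connected}
The surface $S$ can be deformed into a realization of a diagram in which $P$ and $Q$ lie in the same component of $\Gamma$.
\end{lem}

\begin{proof}
Suppose not. Among the diagrams that can be reached by deformation, choose one in which the component of $P$ has the fewest vertices. The two components of $\Gamma$ are the walks $T$ and $B$, and we may assume that $P$ lies on $B$. Since $P$ has valence at least $3$, there are two distinct bottom edges $e$ and $f$.

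Start from real parameters, replace $z_e$ by $z_e-i$ and $z_f$ by $z_f+i$, and place all vertices of the two lines at integer heights. The gluings preserve the set of points with height in $\frac12+\Z$, so this set is a finite union of closed geodesics. Let $\beta$ be the one through the midpoint of $e$. It crosses $e$ exactly once, and it is disjoint from $T$.

By Lemma~\ref{lem:diagram}, $\beta$ is the core of another diagram that can be reached by deformation. By our assumption it separates $P$ from $Q$. The side of $Q$ contains all of $T$, and also one end of $e$. So the side of $P$ contains fewer singularities than $B$, which contradicts minimality.
\end{proof}

Call a walk from $P$ to $Q$ in $\Gamma$ \emph{good} if the diagram is Abelian, or if the walk misses at least one top edge and at least one bottom edge. Note that all vertices of a simple path from $P$ to $Q$ have valence at least $3$.

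\begin{lem}\label{lem:good}
If there is a good walk, then $P\sim Q$.
\end{lem}

\begin{proof}
We may assume that the walk is a simple path, and we use induction on its length. Its first edge $e$ is free, and goes from $P$ to a vertex $R\neq P$. Let $(e,k_1,\dots,k_s)$ and $(\bar e,h_1,\dots,h_t)$ be the cycles of $\sigma$ at $P$ and at $R$. Turning $e$ leaves the other cycles unchanged, and replaces these two by
\[
(e,k_2,\dots,k_s,h_1)\ \text{ at }P,\qquad(\bar e,h_2,\dots,h_t,k_1)\ \text{ at }R .
\]
In other words, it shifts the list $k_1,\dots,k_s,h_1,\dots,h_t$ cyclically by one step.

If $R\neq Q$, the second edge of the path is some $h_j$. After $j$ turns this edge starts at $P$, and dropping $e$ gives a shorter good path.

If $R=Q$, then $s=t$. After $s$ turns we recover the initial diagram with the names $e$ and $\bar e$ exchanged, and with $P$ in the former place of $Q$. Hence $P\sim Q$ by Lemma~\ref{lem:turn}.
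\end{proof}

These two lemmas already settle the Abelian case. It remains to see what a diagram without good walks looks like.

\begin{lem}\label{lem:shape}
Assume that $P$ and $Q$ lie in the same component of $\Gamma$ and that there is no good walk. Then there is exactly one top edge $a$ and exactly one bottom edge $b$, and
\[
T=a\,M\,\bar a\,N,\qquad B=b\,M'\,\bar b\,N' .
\]
Here $M$ and $N$ are nonempty, $M'$ consists of the symbols $\bar x$ with $x\in M$ in some order, and $N'$ consists of the symbols $\bar y$ with $y\in N$ in some order.
\end{lem}

\begin{proof}
The diagram is not Abelian, and every walk from $P$ to $Q$ contains all the top edges or all the bottom edges. We use the following observation, which also holds with top and bottom exchanged.
\begin{quote}
$(*)$ If a simple path from $P$ to $Q$ contains all the top edges, then all its vertices lie on $B$.
\end{quote}
Indeed, each of these vertices has valence at least $3$, so it is an end of an edge outside the path, and this edge is not top.

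Apply $(*)$ to any simple path from $P$ to $Q$. It shows that $P$ and $Q$ both lie on one of the two walks, say $B$. A simple path between them inside $B$ has no top edge, so it contains all the bottom edges. By $(*)$, they both lie on $T$ as well. The roles of $T$ and $B$ are now symmetric.

Let $\eta$ be a simple path from $P$ to $Q$ inside $T$. It has no bottom edge, so it contains all the top edges, and its vertices lie on $B$. Choose a bottom edge $b$ and write $B=b\,M'\,\bar b\,N'$. The closed walks $M'$ and $N'$ contain neither $b$ nor any top edge, so their union contains no walk from $P$ to $Q$. Hence they are disjoint, and one contains $P$ while the other contains $Q$. Neither word is empty, since $P$ and $Q$ are not poles.

Every vertex of $\eta$ lies on $M'$ or on $N'$, so some edge $a$ of $\eta$, suitably oriented, goes from $N'$ to $M'$. Then $M'\cup a\cup N'$ contains a walk from $P$ to $Q$ that misses $b$. This walk must contain all the top edges, so $a$ is the only top edge. By symmetry, $b$ is the only bottom edge.

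All other edges are mixed, and each of them lies in $M'$ or in $N'$. Write $T=a\,M\,\bar a\,N$. The walk $M$ starts on $M'$ and uses only mixed edges, so it stays in $M'$. Likewise $N$ stays in $N'$. Each mixed edge occurs once in $T$ and once in $B$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
By Lemma~\ref{lem:poles}, only zeros remain to be treated. Suppose that $P\not\sim Q$, and take a diagram given by Lemma~\ref{lem:connected}. By Lemmas~\ref{lem:turn} and~\ref{lem:good}, there is no good walk in this diagram, nor in any diagram obtained from it by turns. So Lemma~\ref{lem:shape} applies to all these diagrams. In particular, no sequence of turns creates a second top edge.

Let $x$ be the last symbol of $M$. It is a mixed edge, so neither of its ends is a pole, and it is free. Turning it moves $x$ from just before $\bar a$ to just after $a$. If $\bar x$ were followed by a mixed symbol, the turn would move $\bar x$ into $T$, and $x$ would become a second top edge. Hence $\bar x$ is the last symbol of $M'$, and the turn moves it to just after $b$. Thus the turn rotates both $M$ and $M'$ by one symbol. Repeating the argument shows that $M$ and $M'$ list their edges in the same order. The same reasoning applies to $N$ and $N'$. Therefore
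\begin{equation}\label{eq:symmetric}
T=a\,x_1\cdots x_s\,\bar a\,y_1\cdots y_t,\qquad
B=b\,\bar x_1\cdots\bar x_s\,\bar b\,\bar y_1\cdots\bar y_t ,
\end{equation}
where one of $P,Q$ lies on the walk $x_1\cdots x_s$ and the other on $y_1\cdots y_t$. This diagram has an automorphism $\iota$ that exchanges $T$ and $B$ symbol by symbol.

The oriented edges that leave the vertices of $x_1\cdots x_s$ form two chains under $\sigma$, each with $s+1$ terms:
\[
\bar a\mapsto x_1\mapsto\bar x_2\mapsto x_3\mapsto\cdots,\qquad
\bar b\mapsto\bar x_1\mapsto x_2\mapsto\bar x_3\mapsto\cdots .
\]
Moreover $\sigma(\bar x_s)=\bar a$ and $\sigma(x_s)=\bar b$. If $s$ is even, we get two vertices of odd valence $s+1$, which are exchanged by $\iota$. If $s$ is odd, we get one vertex of even valence $2s+2$. So the valence determines $s$, and in the same way it determines $t$.

Since $P$ and $Q$ have the same valence, $s=t$. The diagram then has a second automorphism, given by $a\leftrightarrow\bar a$, $b\leftrightarrow\bar b$ and $x_j\leftrightarrow y_j$. This automorphism, composed with $\iota$ if necessary, sends $P$ to $Q$. Hence $P\sim Q$, a contradiction.
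\end{proof}

\begin{remark}
The diagrams \eqref{eq:symmetric} are the known one-cylinder representatives of the hyperelliptic components of quadratic strata (see \cite{Lanneau,Boissy14}). The proof does not need this fact.
\end{remark}

\begin{proof}[Proof of Theorem~A and Corollary~B]
The order of the marked singularity is constant on each component of $\CC_m$. Conversely, let $(S,P)$ and $(S',P')$ be points of $\CC_m$ whose marked singularities have the same order. A deformation from $S'$ to $S$ carries $P'$ to a singularity $Q$ of $S$, and $P\sim Q$ by Proposition~\ref{prop:exchange}. So $\CC_m$ has exactly one component for each of the $r$ orders. By Proposition~\ref{prop:bijection}, $\alpha$ is then a bijection from the Rauzy classes associated with $\CC$ to the set of these orders. This proves both statements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} P.~Apisa and J.~Aygun, \emph{Components of strata of $k$-differentials and their orbit closures}, arXiv:2604.26177 (2026).

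\bibitem{Boissy12} C.~Boissy, \emph{Classification of Rauzy classes in the moduli space of Abelian and quadratic differentials}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 3433--3457; arXiv:0904.3826.

\bibitem{Boissy14} C.~Boissy, \emph{A combinatorial move on the set of Jenkins--Strebel differentials}, arXiv:1412.5897 (2014).

\bibitem{BL} C.~Boissy and E.~Lanneau, \emph{Dynamics and geometry of the Rauzy--Veech induction for quadratic differentials}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 767--816.

\bibitem{CM} D.~Chen and M.~M\"oller, \emph{Quadratic differentials in low genus: exceptional and non-varying strata}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 309--369.

\bibitem{DM} Q.~De~Mourgues, \emph{A combinatorial approach to Rauzy-type dynamics II: the labelling method and a second proof of the KZB classification theorem}, arXiv:1801.05973 (2018).

\bibitem{DS} Q.~De~Mourgues and A.~Sportiello, \emph{A combinatorial approach to Rauzy-type dynamics I: permutations and the Kontsevich--Zorich--Boissy classification theorem}, arXiv:1705.01641 (2017).

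\bibitem{Fick} J.~Fickenscher, \emph{A combinatorial proof of the Kontsevich--Zorich--Boissy classification of Rauzy classes}, Discrete Contin. Dyn. Syst. \textbf{36} (2016); arXiv:1212.6742.

\bibitem{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem{Lanneau} E.~Lanneau, \emph{Connected components of the strata of the moduli spaces of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 1--56.

\bibitem{MS} H.~Masur and J.~Smillie, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. \textbf{68} (1993), 289--307.

\bibitem{MT} H.~Masur and S.~Tabachnikov, \emph{Rational billiards and flat structures}, Handbook of dynamical systems, Vol.~1A, North-Holland, 2002, 1015--1089.

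\bibitem{MZ} H.~Masur and A.~Zorich, \emph{Multiple saddle connections on flat surfaces and the principal boundary of the moduli spaces of quadratic differentials}, Geom. Funct. Anal. \textbf{18} (2008), 919--987.

\bibitem{Rauzy} G.~Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. \textbf{34} (1979), 315--328.

\bibitem{Veech82} W.~Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. (2) \textbf{115} (1982), 201--242.

\bibitem{Veech90} W.~Veech, \emph{Moduli spaces of quadratic differentials}, J. Analyse Math. \textbf{55} (1990), 117--171.

\end{thebibliography}

\end{document}
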